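\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\CA{\mathcal A}
\def\CC{\mathcal C}
\def\CD{\mathcal D}
\def\CE{\mathcal E}
\def\CH{\mathcal H}
\def\CP{\mathcal P}
\def\CT{\mathcal T}
\def\CU{\mathcal U}
\def\diam{\operatorname{diam}}

\begin{document}
\title[Equilibrium states for sectional-hyperbolic attractors]{Uniqueness and non-uniqueness of equilibrium states for arbitrary sectional-hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
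We prove that every sectional-hyperbolic attractor of a $C^1$ vector field contains a canonical nowhere dense invariant set, outside which each H\"older potential has at most one ergodic equilibrium state. Neither genericity nor a pressure gap is assumed, and a conjecture of Pacifico, Yang and Yang follows. The number of ergodic measures of maximal entropy is always finite, and it is one if the center-unstable bundle has dimension two. In each higher center-unstable dimension we show that this number can be any positive integer, and that a smooth potential can have infinitely many ergodic equilibrium states.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns the thermodynamic formalism of attractors in which, as in the Lorenz attractor, regular orbits accumulate on singularities. On a hyperbolic attractor every H\"older potential has a single equilibrium state \cite{BR}. We ask how much of this remains true on an arbitrary sectional-hyperbolic attractor.

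Earlier results come from three methods. Leplaideur \cite{Lep} used inducing for $C^2$ vector fields in dimension 3. His main theorem states that there is at most one regular equilibrium state, that it has full support, and that the pressure is analytic until the singularities take over.

Pacifico, Yang and Yang \cite{PYY} used specification for $C^1$ vector fields in any dimension. They proved uniqueness when no singularity carries an equilibrium state and the following condition holds, as it does for an open and dense set of vector fields.
\begin{itemize}
\item[(H)] Some periodic orbit has its stable manifold dense in the attractor, and its unstable manifold meets the strong stable leaf of every regular point of the attractor.
\end{itemize}
They conjectured \cite[\S1.1]{PYY} that (H) alone leaves room for at most one non-atomic ergodic equilibrium state. See \cite{PYYstar} for generic star flows.

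Finally, Li and Liu \cite{LL} and Buzzi, Crovisier, Lima, Luo and Yang \cite{BCLLY} built symbolic dynamics for singular flows of class $C^{1+\beta}$. It gives at most one equilibrium state in each homoclinic class of measures, which yields the conjecture in that regularity. It does not say how many classes an attractor has, nor which of them carry equilibrium states.

Here we work in class $C^1$ and drop (H). The natural guess is that the measure of maximal entropy is still unique. This turns out to be false, and we identify the obstruction.

\subsection{Settings and statement of results}
Let $X$ be a $C^1$ vector field on a closed manifold, with flow $f_t$. A compact invariant set $\Lambda$ is an \emph{attractor} if it has a dense forward orbit and $\Lambda=\bigcap_{t\ge0}f_t(\overline U)$ for some neighborhood $U$. It is \emph{sectional-hyperbolic} if its singularities are hyperbolic and there is a continuous invariant splitting $E^{ss}\oplus E^{cu}$ over $\Lambda$, with $\dim E^{cu}=n+1\ge2$, such that for $t\ge 0$
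\begin{gather*}
\|Df_t|_{E^{ss}}\|\le Ce^{-\lambda t},\qquad
\|Df_t|_{E^{ss}(x)}\|\,\|Df_{-t}|_{E^{cu}(f_tx)}\|\le Ce^{-\lambda t},\\
|\det Df_t|_P|\ge C^{-1}e^{\lambda t}\quad\text{for every plane }P\subset E^{cu}.
\end{gather*}
Throughout, $\Lambda$ is such an attractor, and measures are flow-invariant probabilities on $\Lambda$. A measure is \emph{regular} if it does not charge the singularities. An \emph{equilibrium state} for $V:\Lambda\to\R$ is a measure that attains
$$\CP(V)=\sup_\mu\Big\{h_\mu(f_1)+\int V\,d\mu\Big\}.$$
The flow on $\Lambda$ is entropy expansive \cite[Theorem A]{PYYent}, so entropy is upper semi-continuous. For continuous $V$ the equilibrium states thus form a non-empty compact set.

\begin{definition}
The \emph{exceptional set} $\CE$ is the set of $x\in\Lambda$ whose strong stable leaf $W^{ss}(x)$ misses the unstable manifold of some periodic orbit of $\Lambda$.
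\end{definition}

\begin{theoremalph}\label{A}
The set $\CE$ is compact, invariant and nowhere dense in $\Lambda$, and it contains the singularities. Every H\"older potential has at most one ergodic equilibrium state that is not supported on $\CE$. When it exists, this measure has full support and positive entropy.

Under {\rm(H)}, $\CE$ consists of the singularities only. Hence the conjecture of Pacifico, Yang and Yang holds.
\end{theoremalph}

\begin{theoremalph}\label{B}
Let $V$ be H\"older.
\begin{enumerate}
\item If $V(\sigma)<\CP(V)$ for every singularity $\sigma$, then $V$ has finitely many ergodic equilibrium states. In particular there are finitely many ergodic measures of maximal entropy.
\item If no equilibrium state for $V$ is supported on $\CE$, then $V$ has a unique equilibrium state, and $t\mapsto\CP(V+tW)$ is analytic near $0$ for every H\"older $W$.
\end{enumerate}
\end{theoremalph}

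\begin{theoremalph}\label{C}
Assume that $\dim E^{cu}=2$. Then $\CE$ carries finitely many ergodic measures, each on a singularity or a periodic orbit. So the measure of maximal entropy is unique, and every H\"older $V$ has finitely many ergodic equilibrium states. Moreover there is $\beta_c\in(0,+\infty]$ such that:
\begin{enumerate}
\item on $[0,\beta_c)$, $\beta\mapsto\CP(\beta V)$ is analytic and $\beta V$ has a unique equilibrium state, which has full support;
\item for $\beta>\beta_c$, $\CP(\beta V)$ is linear in $\beta$ and all equilibrium states are supported on $\CE$.
\end{enumerate}
\end{theoremalph}

The last theorem shows that these statements are sharp.

\begin{theoremalph}\label{D}
Let $m\ge1$ and $k\ge3$. There are sectional-hyperbolic attractors of $C^\infty$ vector fields of each of the following kinds.
\begin{enumerate}
\item The manifold has dimension $3$, and the ergodic equilibrium states of some $C^\infty$ potential are exactly $m$ periodic measures.
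\item $\dim E^{cu}=k$, there are exactly $m$ ergodic measures of maximal entropy, and none of them has full support.
\item $\dim E^{cu}=k$, and some $C^\infty$ potential has infinitely many ergodic equilibrium states.
\end{enumerate}
\end{theoremalph}

By item (1), Theorems A and B of \cite{Lep} need a correction: the exceptional periodic orbits must be counted together with the singularities. Theorems \ref{A} and \ref{C} contain the corrected statement. The examples in (2) and (3) have $\dim E^{ss}=2$. We do not decide whether such examples exist with $\dim E^{ss}=1$, for instance in dimension 4.

\subsection{Plan of the paper and main ingredients}
Section \ref{s2} studies discs transverse to the flow and describes $\CE$. It uses Liao's idea of working at a scale proportional to $|X|$ (see \cite{GY}), and a growth lemma of the kind proved by Crovisier and Yang \cite[\S4]{CY}. It also shows that $\Lambda$ is always a homoclinic class, extending \cite{AP} (dimension 3) and \cite{CY} (an open and dense set of vector fields).

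Section \ref{s3} builds a set whose returns form a full shift. We keep the name \emph{mille-feuilles} from \cite{Lep}. The construction there uses the order of an interval. We use instead a variant of the nice sets of Rivera-Letelier \cite{RL} and the nested sets of Pinheiro \cite{Pin}.

Section \ref{s4} studies the induced potential. The comparison of two inducing schemes and the estimate on long returns follow the strategy of \cite{Lep}; see also \cite{PV} for maps. Section \ref{s5} proves Theorems \ref{A}, \ref{B} and \ref{C}.

Section \ref{s6} proves Theorem \ref{D} by modifying the construction of Bonatti, Pumari\~no and Viana \cite{BPV}. The mechanism is analogous to that of exceptional rational maps \cite{MS} and of the exposed pieces in \cite{DGMR}.

\section{Transverse discs and the exceptional set}\label{s2}

\subsection{$u$-discs}
On $\Lambda$ one has $X\in E^{cu}$. Periodic orbits of $\Lambda$ are hyperbolic, and their unstable manifolds lie in $\Lambda$ and are tangent to $E^{cu}$. We take $U$ small and forward invariant. Then $E^{ss}$ extends to $U$ and is tangent to an invariant continuous foliation $W^{ss}$ with $C^1$ leaves \cite{AM}. There is also a narrow forward invariant cone field $\CC$ around $E^{cu}$, and the estimates of the definition hold on $U$ for vectors and planes in $\CC$. A \emph{plaque} is a local weak stable manifold $\bigcup_{|a|<a_0}f_aW^{ss}_{loc}(x)$ at a point where $0\neq X\in\CC$.

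Around each singularity $\sigma$ fix a small isolating block $N_\sigma$, the product of a stable and an unstable ball. An orbit that spends a long time in $N_\sigma$ either lies in $W^s_{loc}(\sigma)$, or leaves transversally through the interior of the exit face. Let $K$ be the closure of $\{x\in U: 0\ne X(x)\in\CC\}$ with the interiors of the blocks removed. It is a compact set of regular points.

\begin{definition}
A \emph{$u$-disc} is a $C^1$ immersed $n$-manifold $D\subset U$, nowhere tangent to $X$, with $TD\oplus\R X\subset\CC$. It carries the metric $\|v\|_*=|v\wedge X|$. It has \emph{radius $r$ at $x$} if its closed balls of center $x$ and radius less than $r$ are compact. It is \emph{upright} if its angle with $X$ is at least $\theta_0$, where $\theta_0\le\pi/4$ is less than the angle between $X$ and the exit faces.
\end{definition}

For a $C^1$ function $\tau\ge0$ on $D$, put $f_\tau(y)=f_{\tau(y)}(y)$. Then $f_\tau D$ is a $u$-disc. The derivative of $\tau$ only contributes a multiple of $X$, so
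\begin{equation}\label{exp}
\|D(f_\tau)v\|_*\ge C^{-1}e^{\lambda\tau}\|v\|_* .
\end{equation}
After decreasing $\lambda$, we fix $T_0\ge2$ such that $f_\tau$ expands by at least $e^{\lambda s}$ whenever $s\ge T_0$ and $\tau\ge s-1$. We use three standard facts.

\begin{itemize}
\item[(F1)] Over a compact set of regular points, consider $u$-discs whose angle with $X$ is bounded below. Such a disc, of small radius $r$ at $x$, contains a graph of comparable radius at $x$. This graph meets each plaque at most once. It meets the plaque of every $y$ with $d(x,y)\le r/C$, at a point that depends continuously on $y$.
\item[(F2)] There is $\rho>0$ with the following property. If $T_0\le t\le2T_0$ and $d(x,y)\le\rho|X(x)|$, then the orbit of $y$ hits the section normal to $X$ at $f_tx$. The hitting time is $C^1$ in $y$ and equals $t+O(d(x,y)/|X(x)|)$.
\item[(F3)] If $y\in W^{ss}_{loc}(x)$, $d(x,y)\le\rho|X(x)|$ and $X\in\CC$ along the leaf between them, then for $a\ge0$
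$$d(f_ax,f_ay)\le Ce^{-\lambda a}d(x,y)\,|X(f_ax)|/|X(x)|.$$
\end{itemize}
Fact (F1) is transversality, and (F2) holds because $X$ is Lipschitz (see \cite{GY}). For (F3), domination shows that strong stable curves are contracted in the metric $|v|/|X|$.

\subsection{Slow segments}
Put $\kappa=\lambda/4$. The orbit segment $(x,t)$, from $x$ to $f_tx$, is \emph{$\eps$-slow} if
$$|X(f_{t-a}x)|\ge\eps e^{-\kappa a}\qquad\text{for }0\le a\le t .$$
Concatenations and final parts of $\eps$-slow segments are $\eps$-slow. Let $\Gamma_\eps$ be the compact set of $x\in\Lambda$ such that $|X(f_{-a}x)|\ge\eps e^{-\kappa a}$ for all $a\ge0$. Let $L$ bound the derivative of $\log|X|$ along the flow.

\begin{lemma}\label{rec}
\begin{enumerate}
\item Every measure $\nu$ satisfies
$$\nu(\Lambda\setminus\Gamma_\eps)\le(1+L/\kappa)\,\nu\{|X|<\eps\}.$$
\item Let $\eps'<\eps$ and $r>0$. For every large $S$ there is an open set $O_S\supset\Gamma_\eps$ with $O_S\cap f_S(\Gamma_r)\subset\Gamma_{\eps'}$.
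\end{enumerate}
\end{lemma}
\begin{proof}
If $x\notin\Gamma_\eps$, then $|X(f_{-a}x)|<\eps e^{-\kappa a}$ for some $a>0$. So $|X(f_{-b}x)|<\eps$ for $a\le b\le a+\kappa a/L$, which is a proportion $\kappa/(\kappa+L)$ of $[0,a+\kappa a/L]$. The maximal ergodic inequality gives (1). For (2), take $re^{\kappa S}\ge\eps'$ and $O_S=\{y:|X(f_{-a}y)|>\eps'e^{-\kappa a}\text{ for }0\le a\le S\}$.
\end{proof}

\begin{lemma}\label{slow}
For each $\eps$ there are $r_\eps$ and $C$ with the following property. Let $(x,t)$ be $\eps$-slow, with $t\ge T_0$. Let $r\le r_\eps$, and let $D$ be an upright $u$-disc of radius $re^{-\lambda t}$ at $x$. Then there are a neighborhood $D'$ of $x$ in the ball of that radius and a $C^1$ function $\tau$ on $D'$, with $\tau(x)=t$, such that $f_\tau D'$ is upright and has radius $r$ at $f_tx$. For $y\in D'$ and $0\le a\le t+1$,
$$|\tau(y)-t|\le Cr,\qquad d(f_ay,f_ax)\le Cre^{-\lambda(t-a)/2}|X(f_ax)| .$$
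\end{lemma}
\begin{proof}
Cut $[0,t]$ at times $t_j$ with gaps in $[T_0,2T_0]$. Put $x_j=f_{t_j}x$ and $r_j=re^{-\lambda(t-t_j)}$. Suppose that we have an upright image $D_j$ which is a ball of radius $r_j$ at $x_j$. Near $x_j$ its metric is comparable to $|X(x_j)|$ times the Riemannian one. So $D_j$ lies within distance $\rho_j|X(x_j)|$ of $x_j$, where
$$\rho_j=Cr_j|X(x_j)|^{-2}\le C\eps^{-2}re^{-\lambda(t-t_j)/2}.$$
For $r_\eps$ small, (F2) carries $D_j$ into the normal section at $x_{j+1}$. The image is upright and has radius $r_{j+1}$; we keep this ball. The time shift accumulated up to step $j$ is $O(\sum_{i<j}\rho_i)=O(re^{-\lambda(t-t_j)/2})$. Both estimates follow.
\end{proof}

\begin{corollary}\label{fin}
The periodic points of $\Gamma_\eps$ fall into finitely many classes for the homoclinic relation.
\end{corollary}
\begin{proof}
Let $q\in\Gamma_\eps$ be periodic. Apply Lemma \ref{slow} to a small disc in its unstable manifold, with $t$ a large multiple of the period. We get an upright disc of radius $r_\eps$ at $q$ in that manifold. By (F1), two close periodic points of $\Gamma_\eps$ are homoclinically related.
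\end{proof}

\subsection{The exceptional set}

\begin{lemma}\label{grow}
There is $r_0>0$ such that every $u$-disc has an open subset $D'$, with an arbitrarily large function $\tau$, for which $f_\tau D'$ is upright and has radius $r_0$ at a point of $K$.
\end{lemma}
\begin{proof}
A $u$-disc is transverse to the stable manifolds of the singularities. So it has a point whose forward orbit visits $K$, and we may start with an upright disc $D$ of radius $r\le r_0$ at $x\in K$. It is enough to find an upright image, with $\tau\ge1$, of radius $2r$ at a point of $K$. We fix $T$ large, then $r_0$ small. There are two cases.

(a) \emph{$f_tx\in K$ for some $t\in[T,2T]$.} Carry $D$ to the normal section at $f_tx$ and use \eqref{exp}.

(b) \emph{$f_tx$ stays in one block $N_\sigma$ for $t\in[T,2T]$.} Put $Z_\sigma=f_{-T-1}W^s_{loc}(\sigma)$. Sectional expansion gives $\dim W^s(\sigma)\le\dim E^{ss}+1$. Hence, near $x$, the set $Z_\sigma$ is empty or contained in a single plaque. By (F1), $D$ contains a disc of radius $r/C$ that misses $Z_\sigma$, with $C$ independent of $T$. On this disc the exit time from $N_\sigma$ is $C^1$ and at least $T$. The image lies in the exit face, so it is upright. By \eqref{exp} it has radius $2r$ if $T$ is large.
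\end{proof}

\begin{proposition}\label{exc}
There is a periodic orbit $\gamma_0\subset\Lambda$ whose stable manifold meets every $u$-disc. The set
$$A=\{y\in U:W^{ss}(y)\cap W^u(\gamma_0)\ne\emptyset\}$$
is open, and $\CE=\Lambda\setminus A$. The set $\CE$ is compact, invariant and nowhere dense in $\Lambda$, and it contains the singularities. The periodic orbits outside $\CE$ are those homoclinically related to $\gamma_0$, and $\Lambda$ is the homoclinic class of $\gamma_0$.
\end{proposition}
\begin{proof}
By (F1), the large discs of Lemma \ref{grow} meet the plaques of all points within some distance $r_1$ of their centers. These centers tend to $\Lambda$ as $\tau$ grows. Take $z$ with a dense forward orbit, and $S$ such that $f_{[0,S]}z$ is $r_1/4$-dense in $\Lambda$. Let $Q$ be a closed $n$-ball in a $u$-disc through $f_Sz$, so small that $\diam f_{-t}Q<r_1/4$ for $0\le t\le S$.

Each large disc meets the plaques of all points of some $f_{-t}Q$. So for every $u$-disc $D$ there are a continuous map $h:Q\to D$ and an arbitrarily large function $\tau$ with $f_{\tau(u)}h(u)\in W^{ss}_{loc}(u)$ for all $u\in Q$. Take $D=\operatorname{int}Q$. By Brouwer's theorem $h$ has a fixed point $u$. Then $f_{\tau(u)}$ contracts a ball of $W^{ss}(u)$ into itself, so this leaf contains a periodic point. Let $\gamma_0$ be its orbit. Every $u$-disc has a forward image that meets $W^{ss}(u)$, so it meets $W^s(\gamma_0)$.

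The set $A$ is open by transversality. It is saturated by orbits and by strong stable leaves. For every periodic orbit $\gamma$, $W^u(\gamma)$ meets $W^s(\gamma_0)$ transversally. By the inclination lemma it then meets $W^{ss}(y)$ for all $y\in A$. So $\CE=\Lambda\setminus A$, and $\gamma\subset A$ if and only if $\gamma$ is related to $\gamma_0$.

As $\CE$ is closed, invariant and proper, it is nowhere dense. It contains each singularity $\sigma$, because $X\in E^{cu}$ on $\Lambda$ forces $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$. Finally $z\in A$, so $W^u(\gamma_0)$ contains a dense orbit of $\Lambda$. Every $u$-disc in $W^u(\gamma_0)$ meets $W^s(\gamma_0)$, so transverse homoclinic points are dense in $\Lambda$.
\end{proof}

\begin{proposition}\label{dim2}
If $n=1$, then $\CE$ carries finitely many regular ergodic measures, and they are periodic.
\end{proposition}
\begin{proof}
\emph{Step one. Every point of $W^u(\gamma_0)\cap K$ lies on a $u$-arc contained in $A$, with length and angle to $X$ bounded below.} The point may be an end of the arc.

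Keep $T$ and $Z_\sigma$ from the proof of Lemma \ref{grow}. Since $A$ is a union of plaques, $A\cap Z_\sigma$ is closed in $Z_\sigma$ near $K$. Since $A$ is open, it contains a ball of fixed radius $d_0$ around each point of $A\cap Z_\sigma$ near $K$. Fix $\ell\ll d_0$.

Follow an orbit of $W^u(\gamma_0)$. Far in the past it is close to $\gamma_0$, so it has a point $x\in K$ lying on an upright arc $J\subset A$ of length $\ell$. We propagate this property forward along the orbit. In case (a), and in case (b) if $J$ misses $Z_\sigma$, we carry $J$ as before and shorten the image to length $\ell$. Suppose that $J$ meets $Z_\sigma$ at $y$. If $y=x$, the orbit never leaves the block again and we stop. Otherwise we replace $J$ by an upright arc of length $\ell$ that starts at $x$ and points away from the plaque of $y$. This arc misses $Z_\sigma$, and it lies in $A$ because $y\in A$. So it can be carried through the block.

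Every later visit of the orbit to $K$ occurs at most $2T$ after one of these steps. This proves the claim.

\emph{Step two.} Take a small flow box centered at a point of $\Lambda$ outside the blocks. Its plaques are ordered like an interval. Suppose that three of them meet $\CE$. Since $W^u(\gamma_0)$ is dense in $\Lambda$, it has a point strictly between the two outer plaques. The arc of Step one through this point crosses one of them. This is impossible, because these plaques are disjoint from $A$.

Finitely many such boxes meet all regular recurrent orbits. So there are finitely many plaques such that every regular ergodic measure on $\CE$ charges one of them. By recurrence, the flow then contracts a local strong stable leaf of this plaque into itself. Hence the plaque lies in the stable manifold of one periodic orbit, which carries the measure.
\end{proof}

\section{A mille-feuilles in any dimension}\label{s3}

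\subsection{Inverse branches}
Fix $\eps>0$ and a regular non-periodic point $p\in\Lambda$. The \emph{basis} $\CT$ is the image under $\exp_p$ of a small ball of $E^{cu}(p)\cap X(p)^\perp$. We identify it with that ball, and write $B(r)$ for the closed ball of radius $r$ about $p$. Put
$$\Sigma(r)=\bigcup_{u\in B(r)}W^{ss}_r(u).$$
This is a topological cross-section. Let $\Theta$ be its projection to $\CT$ along the leaves. The \emph{height} of $y$ is its distance to $\Theta y$ in the leaf.

We work at a small scale $\delta$ and put $Q=B(3\delta)$. Constants do not depend on $\delta$. On $\Sigma(4\delta)$ the projection and the height agree with their linear models up to $o(\delta)$. Since $p$ is not periodic, the least return time $T_\delta$ to $\Sigma(4\delta)$ tends to infinity as $\delta\to0$.

An \emph{inverse branch} is a continuous map $(h,\tau_h):Q\to B(4\delta)\times(0,\infty)$ such that $f_{\tau_h(u)}h(u)\in W^{ss}_{4\delta}(u)$ for all $u$. The map $(v,\tau)\mapsto f_\tau v$ on $\CT\times\R$ is transverse to $W^{ss}$, so this condition determines $(h,\tau_h)$ locally. As $Q$ is connected, \emph{two inverse branches that agree at one point are equal}. We write $\Delta_h=\bigcup_{u\in h(Q)}W^{ss}_{3\delta}(u)$.

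\begin{lemma}\label{branch}
Let $\delta$ be small. Let $(x,t)$ be $\eps/2$-slow, with $x\in\Lambda$, $t>0$ and $x,f_tx\in\Sigma(3\delta)$. There is an inverse branch $h$ that takes the value $(\Theta x,t)$ at $\Theta f_tx$. It is injective, $\diam h(Q)\le C\delta e^{-\lambda t}$ and $|\tau_h-t|\le C\delta$. For $y\in\Delta_h$ and $0\le a\le t+1$,
\begin{equation}\label{shadow}
d(f_ay,f_ax)\le C\delta\big(e^{-\lambda a/2}+e^{-\lambda(t-a)/2}\big)|X(f_ax)| .
\end{equation}
The map $f_{\tau_h(u)}$ contracts $W^{ss}_{3\delta}(h(u))$ into the leaf of $u$, at heights within $o(\delta)$ of that of $f_tx$.
\end{lemma}
\begin{proof}
By (F3), the segment $(\Theta x,t)$ is $\eps/3$-slow. Apply Lemma \ref{slow} to it, with $D=\CT$ and $r$ a large multiple of $\delta$. By (F1) the image disc meets the plaque of every $u\in Q$. Sliding along the flow for a time $O(\delta)$ defines $h$ and $\tau_h$. The map $h$ is injective because $\tau_h$ varies by less than $T_\delta$. The estimates come from Lemma \ref{slow} on $h(Q)$ and from (F3) along the leaves. Since $t\ge T_\delta$, domination shows that the slope of the image disc over $\CT$, modulo the flow direction, tends to $0$ with $\delta$. This gives the last assertion.
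\end{proof}

A branch is \emph{good} if it comes from an $\eps$-slow segment that starts in $\Lambda\cap\Sigma(3\delta)$ and ends in $\Sigma(\delta)$. We call this segment a \emph{witness}. The \emph{length} of $h$ is $\tau_h(p)$. By \eqref{shadow}, for a good branch the segments that start in $\Delta_h$ and follow the branch are $\eps/2$-slow. They end at height at most $2\delta$. So if $h,g$ are good and $g(Q)\subset Q$, then $h\circ g$ is an inverse branch, with time $\tau_h\circ g+\tau_g$.

\subsection{The Markov property}

\begin{lemma}\label{suffix}
Let $h\ne h'$ be good, with $h'$ at least as long as $h$. If $h'(Q)$ meets $h(B(5\delta/2))$, then $h'=h\circ g$ for a good branch $g$.
\end{lemma}
\begin{proof}
Write $y=h(u)=h'(u')$ with $u\in B(5\delta/2)$, and put $a=\tau_h(u)$. Both $a$ and $\tau_{h'}(u')$ are return times of $y$. If they were equal, we would get $u=u'$ and $h=h'$. Hence $\tau_{h'}(u')\ge a+T_\delta$.

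By \eqref{shadow} for $h'$, the set $f_a\Delta_{h'}$ lies within $o(\delta)$ of $f_ay\in\Sigma(5\delta/2)$. So each point of $\Delta_{h'}$ crosses $\Sigma(3\delta)$ at a time close to $a$, which depends continuously on the point. For $v\in Q$, let $g(v)$ be the projection of the crossing point of $h'(v)$, and let $\tau_g(v)$ be the remaining time. This is an inverse branch. The part of the witness of $h'$ after its crossing is $\eps$-slow, and its branch agrees with $g$ at one point. So $g$ is good. Finally, $h\circ g$ and $h'$ agree at $u'$.
\end{proof}

A \emph{chain} is a finite sequence of good branches $h_i$ such that consecutive sets $h_i(B(2\delta))$ intersect. Let $\eta=o(\delta)$ bound $\diam h(Q)$ for all good $h$.

\begin{lemma}\label{chain}
For every chain, $\bigcup_ih_i(B(2\delta))$ has diameter at most $\eta$.
\end{lemma}
\begin{proof}
We use induction on the number $k$ of terms. Let $h$ be a shortest branch of the chain. It suffices to show that all the sets lie in $h(Q)$. Passing to subchains, we may assume that $h_1=h$ and $h_i\ne h$ for $i>1$.

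By Lemma \ref{suffix}, $h_2=h\circ g_2$, and $g_2(B(2\delta))$ meets $B(2\delta)$. Suppose that $h_j=h\circ g_j$ for $2\le j\le i$. As $h$ is injective, $g_2,\dots,g_i$ is a chain. It has fewer than $k$ terms, so $g_i(B(2\delta))\subset B(2\delta+\eta)$. Thus $h_{i+1}(Q)$ meets $h(B(5\delta/2))$, and Lemma \ref{suffix} gives $h_{i+1}=h\circ g_{i+1}$. The conclusion follows.
\end{proof}

Let $\Omega$ be the union of $B(\delta)$ and of all sets $h(B(2\delta))$ linked to $B(\delta)$ by a chain. Then $\Omega\subset B(\delta+\eta)$. For each good $h$, the set $h(B(2\delta))$ is contained in $\Omega$ or disjoint from it. Let $\CH$ be the set of good branches of the first kind. They satisfy $h(Q)\subset B(2\delta)$. The \emph{alphabet} $\CA$ consists of the elements of $\CH$ that are not a composition of two elements of $\CH$.

Suppose that $h\ne h'$ are in $\CH$, that $h'$ is at least as long as $h$, and that $h(\Omega)$ meets $h'(\Omega)$. By Lemma \ref{suffix}, $h'=h\circ g$, and $g(\Omega)$ meets $\Omega$. So
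\begin{equation}\label{free}
h'=h\circ g\quad\text{with }g\in\CH .
\end{equation}
Therefore the sets $h(\Omega)$, $h\in\CA$, are pairwise disjoint. They have non-empty interior, so $\CA$ is countable. By induction on the length, every element of $\CH$ is a composition of letters, and by disjointness this composition is unique.

\subsection{Coding}
Let $w$ be a finite word and $h_w$ the composition of its letters. It has a fixed point in $Q$, and the leaf of this point contains a periodic point. The corresponding closed segment lies in $\Lambda$ and is $\eps/2$-slow, and its branch is $h_w$. So \emph{Lemma \ref{branch} applies to every word, with the same constants}.

Let $\theta$ be the shift on $\CA^\Z$. For $\omega\in\CA^\Z$, the set $\bigcap_k h_{\omega_0\cdots\omega_k}(Q)$ is a single point $u(\omega)\in h_{\omega_0}(\Omega)$. Put $\tau(\omega)=\tau_{\omega_0}(u(\theta\omega))$. By contraction of the leaves there is a unique map $\pi$ with
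$$\pi(\omega)\in W^{ss}_{3\delta}(u(\omega)),\qquad f_{\tau(\omega)}\pi(\omega)=\pi(\theta\omega).$$
It is continuous. Its image, the \emph{mille-feuilles}, lies in $\Gamma_{\eps/2}$. The map $\pi$ extends to a semi-conjugacy from the suspension of $\theta$ with roof $\tau$ into $\Lambda$. Put
$$R=\Gamma_\eps\cap\Sigma(\delta),\qquad O=\{f_ay:y\in\operatorname{int}\Sigma(\delta),\ |a|<\delta\}.$$
We say that a measure $\mu$ is \emph{captured} if $\mu(\Gamma_{2\eps}\cap O)>0$. For small $\delta$, points of $\Gamma_{2\eps}\cap O$ slide along the flow to points of $R$.

\begin{proposition}\label{code}
\begin{enumerate}
\item A captured ergodic measure is the isomorphic image of the suspension of a shift-invariant probability $\nu$ with $\int\tau\,d\nu<\infty$.
\item If $0<t<\tau(\omega)$, then $f_t\pi(\omega)\notin R$.
\item Over a finite sub-alphabet the semi-conjugacy is finite-to-one, so it preserves entropy.
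\end{enumerate}
\end{proposition}
\begin{proof}
(1) Almost every orbit meets $R$ at a bi-infinite sequence of times. The segment between two consecutive visits is a witness, and its branch is in $\CH$ because $B(\delta)\subset\Omega$. Write each of these branches as a word. The resulting sequence codes the orbit. This gives a measurable right inverse of the semi-conjugacy which commutes with the flows. Push the measure forward by it.

(2) Otherwise $(\pi(\omega),t)$ is the witness of a good branch $g$ shorter than $h_{\omega_0}$, and $u(\omega)\in g(\Omega)\cap h_{\omega_0}(\Omega)$. Then $g\in\CH$, and \eqref{free} contradicts $\omega_0\in\CA$.

(3) By disjointness, two codings of one orbit that share a return time agree from that time on. Let $\tau\le k$ on the sub-alphabet. In a time window of length $k$, each coding has a return, and the orbit crosses $\Sigma(3\delta)$ at most $k+1$ times. So among $k+2$ codings, two share return times arbitrarily far in the past. These two are equal.
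\end{proof}

\section{Thermodynamics of the induced shift}\label{s4}

\subsection{Induced potential}
Slide the points $\pi(\omega)$ along the flow, for a time $O(\delta)$, onto the smooth section normal to $X$ at $p$. For a H\"older function $W$, let $\Phi_W(\omega)$ be the integral of $W$ along the orbit between the slid points of $\omega$ and $\theta\omega$. The function $\Phi_1$, for the constant $W=1$, is the new roof. It differs from $\tau$ by a bounded coboundary.

Suppose that $\omega$ and $\omega'$ agree on $[-k,k]$, with $k\ge0$. Apply \eqref{shadow} to their common word. The central letter is at least $k$ units of time away from both ends. Integrating over this letter gives
$$|\Phi_W(\omega)-\Phi_W(\omega')|\le Ce^{-ck},$$
where $c>0$ and $C$ do not depend on the letters. Sinai's formula \cite[Lemma 1.6]{Bow} uses only this bound. It gives a function $\varphi_W$ of the future, linear in $W$, which differs from $\Phi_W$ by a bounded coboundary. The oscillation of $\varphi_W$ on cylinders of length $k\ge1$ is $O(e^{-ck/2})$, and $|\varphi_W|\le\|W\|_\infty\tau+C$.

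We use the following result from \cite{BS}, \cite{Sar} and \cite[Chapter 2]{MU}.

\begin{theorem}\label{shift}
Let $\varphi$ be a function on a one-sided full shift with countable alphabet, whose oscillation on cylinders of length $k\ge1$ is $O(e^{-ck})$. Let $\Pi(\varphi)$ be the supremum of its pressures over finite sub-alphabets, and assume that $\Pi(\varphi)<\infty$. Then $\sum_a e^{\sup_{[a]}\varphi}<\infty$. Every invariant probability $\nu$ with $\varphi\in L^1(\nu)$ satisfies $h_\nu+\int\varphi\,d\nu\le\Pi(\varphi)$. At most one of them gives equality, and it is a Gibbs measure. The number $e^{\Pi(\varphi)}$ is a simple isolated eigenvalue of the transfer operator on bounded H\"older functions, and is its spectral radius.
\end{theorem}

\begin{proposition}\label{local}
A mille-feuilles captures at most one ergodic equilibrium state $\mu$ for a H\"older potential $V$. If it captures one, then $\varphi=\varphi_V-\CP(V)\varphi_1$ satisfies $\Pi(\varphi)=0$, and $\mu$ lifts to the Gibbs measure of $\varphi$. In that case $\mu$ is periodic or has positive entropy.
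\end{proposition}
\begin{proof}
Let $\nu$ be shift-invariant with $\int\tau\,d\nu<\infty$. If its suspension projects to $\mu$ without loss of entropy, Abramov's formula gives
\begin{equation}\label{abr}
h_\nu+\int\varphi\,d\nu=\Big(h_\mu(f_1)+\int V\,d\mu-\CP(V)\Big)\int\tau\,d\nu .
\end{equation}
With Proposition \ref{code}(3), this gives $\Pi(\varphi)\le0$. For the lift of a captured equilibrium state, the left side of \eqref{abr} is $0$. So $\Pi(\varphi)=0$, and the lift is the measure of Theorem \ref{shift}. A Gibbs measure on at least two letters has positive entropy.
\end{proof}

\subsection{Changing the mille-feuilles}
Let $\mu$ be regular, ergodic and not periodic. By Lemma \ref{rec}, $\mu(\Gamma_{4\eps})>0$ for small $\eps$. Choose a non-periodic point $p$ in the support of $\mu|_{\Gamma_{4\eps}}$. The mille-feuilles built from $p$ and $\eps$ captures $\mu$.

Moreover, $\Gamma_{3\eps}$ contains periodic points arbitrarily close to $p$. Indeed, for any small $\delta'$, recurrence gives a $7\eps/2$-slow segment in $\Lambda$ with both ends in $\Sigma(\delta')$. Its branch at scale $\delta'$ has a fixed point, whose leaf contains a periodic point. By \eqref{shadow} this point is in $\Gamma_{3\eps}$.

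We choose a periodic point $q\in\Gamma_{3\eps}\cap O$ and call it the \emph{marker} of $\mu$. If $\mu(\CE)=0$, we take $p$ and $q$ outside $\CE$.

\begin{proposition}\label{spread}
Assume that $\mu$ is an equilibrium state for a H\"older potential. Let $q'\in\Gamma_{\eps'}$ be periodic and homoclinically related to $q$. Then $\mu(\Gamma_{\eps''}\cap O')>0$ for every $\eps''<\eps'$ and every neighborhood $O'$ of $q'$.
\end{proposition}
\begin{proof}
Fix $\eps''<\eps_1<\eps'$. The points $q$ and $q'$ lie in a common hyperbolic basic set $H\subset\Lambda$, and $H\subset\Gamma_r$ for $r=\min_H|X|$. By Lemma \ref{rec}(2), the points of $H$ close to $q$ are in $\Gamma_{5\eps/2}$, and those close to $q'$ are in $\Gamma_{\eps_1}$. So some periodic orbit of $H$ meets both $\Gamma_{5\eps/2}\cap O$ and $\Gamma_{\eps_1}\cap O'$.

The measure on this orbit is captured. Hence there are $\omega$ and arbitrarily large $S$ with $f_S\pi(\omega)\in\Gamma_{\eps_1}\cap O'$. Apply Lemma \ref{rec}(2) again, using that $\pi$ takes values in $\Gamma_{\eps/2}$. We get $f_{S'}\pi(\omega')\in\Gamma_{\eps''}\cap O'$ for all $(\omega',S')$ near $(\omega,S)$. The lift of $\mu$ charges every cylinder, and the result follows.
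\end{proof}

\begin{corollary}\label{class}
Let $\mu$ and $\mu'$ be regular non-periodic ergodic measures with homoclinically related markers. If $\mu$ is an equilibrium state for a H\"older potential, then the mille-feuilles of $\mu'$ captures $\mu$. If both are equilibrium states for the same H\"older potential, then $\mu=\mu'$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{spread} at the marker of $\mu'$, and then Proposition \ref{local}.
\end{proof}

Periodic measures are easier. A periodic orbit that is homoclinically related to another one lies in a non-trivial basic set. The equilibrium state of that set has full support in it \cite{BR}. So \emph{such an orbit never carries an equilibrium state for a H\"older potential}.

\subsection{Long returns}

\begin{proposition}\label{tail}
Assume that $V$ has a unique equilibrium state $\mu$, and that $\mu$ is regular and not periodic. On the mille-feuilles of $\mu$, the function $\varphi=\varphi_V-\CP(V)\varphi_1$ satisfies $\sum_a e^{\sup_{[a]}(\varphi+s\tau)}<\infty$ for some $s>0$.
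\end{proposition}
\begin{proof}
Let $Z_k$ be the sum of $e^{\sup_{[a]}\varphi}$ over the letters of length in $[k,k+1)$. If the conclusion fails, then $\log Z_k\ge-o(k)$ along a subsequence. Keep finitely many of these letters, carrying half of $Z_k$. Let $\nu_k$ be the Bernoulli measure on them with weights proportional to $e^{\sup_{[a]}\varphi}$. Then $h_{\nu_k}+\int\varphi\,d\nu_k\ge\log Z_k-C$. By \eqref{abr}, the corresponding measures $\mu_k$ on $\Lambda$ have free energy tending to $\CP(V)$. Upper semi-continuity gives $\mu_k\to\mu$. By Proposition \ref{code}(2), $\mu_k(\Gamma_{2\eps}\cap O)\to0$.

On the other hand, put $c_0=\mu(\Gamma_{4\eps}\cap O)>0$. By Lemma \ref{rec}(1) there is $r$ with $\mu_k(\Gamma_r)>1-c_0/2$ for all large $k$. By Lemma \ref{rec}(2) there is an open set $O_S\supset\Gamma_{4\eps}$ with $O_S\cap f_S(\Gamma_r)\subset\Gamma_{2\eps}$. Hence
$$\liminf\mu_k(\Gamma_{2\eps}\cap O)\ge\mu(O_S\cap O)-c_0/2\ge c_0/2,$$
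a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}\label{s5}

\subsection{Proof of Theorem \ref{A}}
The properties of $\CE$ are in Proposition \ref{exc}. Let $\mu$ be an ergodic equilibrium state with $\mu(\CE)=0$. It is regular. It is not periodic, because the periodic orbits outside $\CE$ are infinitely many and pairwise related. Its marker lies outside $\CE$, so it is related to $\gamma_0$. Corollary \ref{class} gives uniqueness, and Proposition \ref{local} gives positive entropy. By Proposition \ref{spread}, the support of $\mu$ contains every periodic orbit related to $\gamma_0$. So it is $\Lambda$.

Let $\gamma$ be as in (H). Its stable manifold meets the open set $A$, so $\gamma\subset A$ and $\gamma$ is related to $\gamma_0$. By the inclination lemma, every strong stable leaf that meets $W^u(\gamma)$ meets $W^u(\gamma_0)$. Hence $\CE$ has no regular point.

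\subsection{Proof of Theorem \ref{B}}
(1) The equilibrium states form a compact set of regular measures. On this set the upper semi-continuous functions $\nu\mapsto\nu\{|X|\le\eps\}$ decrease to $0$ with $\eps$, hence uniformly. By Lemma \ref{rec} there is one $\eps$ such that all equilibrium states charge $\Gamma_{4\eps}$. So each ergodic one is either periodic with a point in $\Gamma_{3\eps}$, or has a marker in $\Gamma_{3\eps}$. By Corollary \ref{class} and the remark after it, a homoclinic class accounts for at most one measure of each kind. Corollary \ref{fin} gives finiteness. The potential $V=0$ satisfies the hypothesis, because $\Lambda$ contains a horseshoe.

(2) Uniqueness follows from Theorem \ref{A}. The hypothesis says that the pressure of $V$ on $\CE$ is less than $\CP(V)$. So it also holds for $V+tW$ when $t$ is small. By Corollary \ref{class}, the equilibrium state of $V+tW$ is captured by the mille-feuilles built for $V$. Put $F(t,z)=\Pi(\varphi_V+t\varphi_W-z\varphi_1)$. Proposition \ref{local} gives
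$$F(t,\CP(V+tW))=0 .$$
By Proposition \ref{tail}, the series defining the transfer operator of $\varphi_V+t\varphi_W-z\varphi_1$ converges in norm, uniformly for complex $(t,z)$ near $(0,\CP(V))$. So the operator is holomorphic there. Its simple isolated eigenvalue $e^{F}$ is therefore analytic. Since $\tau\ge1$, we have $\partial_zF\le-1$. The implicit function theorem ends the proof.

\subsection{Proof of Theorem \ref{C}}
The first assertions follow from Proposition \ref{dim2} and Theorem \ref{A}, since measures on $\CE$ have zero entropy and $\CP(0)>0$. Let $\beta_c$ be the infimum of the $\beta\ge0$ for which $\CE$ supports an equilibrium state for $\beta V$. Then $\beta_c>0$, and Theorem \ref{B}(2) applies on $[0,\beta_c)$.

Suppose that $\beta_c<\infty$, and let $v$ be the largest mean of $V$ over the measures on $\CE$. Every measure satisfies $h_\mu+\beta_c\int V\,d\mu\le\beta_cv$, and hence $\int V\,d\mu\le v$. For $\beta>\beta_c$ we get $h_\mu+\beta\int V\,d\mu\le\beta v$, with equality only if $h_\mu=0$. So $\CP(\beta V)=\beta v$, and by Theorem \ref{A} all equilibrium states are supported on $\CE$.

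\section{Examples: proof of Theorem \ref{D}}\label{s6}
The idea is to build an invariant set that other orbits can approach only after a long passage near a singularity.

\subsection{Plugs}
On $\R^n\times[0,1]$ consider a smooth field $\xi\,x\cdot\partial_x+\zeta\,\partial_t$, where $\xi$ and $\zeta$ depend only on $|x|$ and $t$. We require:
\begin{itemize}
\item $(\xi,\zeta)=(0,1)$ outside a compact subset of $\R^n\times(\frac14,\frac34)$;
\item $\xi\ge0$ and $\zeta\le1$, and $\xi>0$ wherever $\zeta\le0$;
\item $\zeta(0,\cdot)$ has exactly two zeros $t_1<t_2$, both simple;
\item $\xi=2$ and $\zeta=t_1-t$ near $(0,t_1)$.
\end{itemize}
The zeros of the field are a linear saddle $(0,t_1)$ and a source $(0,t_2)$. Every orbit that enters at $x\ne0$ reaches the top. The transition map $\Phi$ is a radial diffeomorphism from $\R^n\setminus\{0\}$ onto the complement of a closed ball, which we call the \emph{hole}.

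The linear saddle gives the behavior near $0$. The distance $d$ from $\Phi(x)$ to the hole is comparable to $|x|^{1/2}$, the radial derivative of $\Phi$ is comparable to $|x|^{-1/2}$, and the crossing time is $\log(1/d)+O(1)$. In particular $\Phi^{-1}$ extends to a Lipschitz map which is constant on the hole. Conjugating by a diffeomorphism, we get a plug supported over any given open ball, whose hole is any given smooth convex body in that ball.

\subsection{The attractor}
Let $I=[-\frac12,\frac12)^n$. In its interior take $m$ disjoint closed balls $B_i$, centered at rational points $p_i$ of the first axis. If $n=1$, let $L_i=\{p_i\}$. If $n\ge2$, let $L_i$ be a short segment of the axis centered at $p_i$. Choose smooth convex bodies $H_i^+$, $H_i^-$, $H_i^0$ in $\operatorname{int}B_i$, all containing $L_i$. We ask that $H_i^+$ and $H_i^-$ have disjoint interiors, and that $L_i\subset\operatorname{int}H_i^0$.

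For a large integer $b$, divide $\T^n$ into the cells $(j+I)/b$, and let $G(x)=bx$. We choose families $\CD_i$ of \emph{special} cells. If $n=1$, we take $(b-1)p_i\in\Z$ for all $i$, and $\CD_i$ consists of the cell containing the fixed point $p_i$. If $n\ge2$, $\CD_i$ consists of two cells centered on the axis, whose traces on the axis lie in $L_i$. For large $b$ the cells of $\CD_i$ lie in $H_i^0$. The other cells are \emph{ordinary}.

Start from the field $\partial_t$ on $\T^n\times[0,1]$. Over each cell insert plugs supported over the balls $B_i$, rescaled by $x\mapsto(j+x)/b$, as follows.
\begin{itemize}
\item Over an ordinary cell use the holes $H_1^+,\dots,H_m^+$ if $j_1$ is even, and $H_1^-,\dots,H_m^-$ if $j_1$ is odd.
\item Over a cell of $\CD_i$ use the holes $H_k^0$ for $k\ne i$.
\end{itemize}
Let $Z$ be the resulting field, $\Phi$ its transition map, and $g=G\circ\Phi$. The map $g$ is defined off a finite set, whose points are at least $c/b$ apart. It sends each cell $Q$, minus these points, bijectively onto $I$ minus the holes used for $Q$. The inverse extends to a map $h_Q:I\to Q$ with Lipschitz constant at most $C/b$. Here $c$ and $C$ do not depend on $b$. The map $g$ is onto, and $h_Q(L_i)\subset L_i$ for $Q\in\CD_i$.

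We add a contracting fiber $\mathbb D$, the closed unit ball of $\R$ if $n=1$ and of $\mathbb C$ if $n\ge2$. If $n=1$, let $Y$ be the circle minus a small open interval inside each rescaled hole, and let $s:Y\to\R$ be a smooth injection. If $n\ge2$, let $Y=\T^n$ and $s(x)=\sum_{k=1}^n\eta_0^ke^{2\pi ix_k}$ with $\eta_0\ll1/b$. In both cases we may assume $|s|<\frac12$, and $s$ separates points with the same image under $G$. So for small $\eta_1$ the map
$$F(x,v)=(Gx,s(x)+\eta_1v)$$
embeds $Y\times\mathbb D$ in $\T^n\times\operatorname{int}\mathbb D$.

On $\T^n\times[0,1]\times\mathbb D$ take the field $X=(Z,-\chi(t)v)$, where $\chi\ge0$ equals $3$ on $[\frac14,\frac34]$ and vanishes near $0$ and $1$. Glue the top to the bottom by $F$ over $Y$. Let $\Lambda$ be the set of points whose backward orbit is defined for all times and does not tend to a zero lying over a source. Orbits that do not come from a source reach the top only over $\operatorname{int}Y$. So $\Lambda$ is a compact invariant subset of the interior, and it attracts a neighborhood of itself. Take a trapping neighborhood with smooth boundary, double it and extend $X$. This puts $\Lambda$ in a closed manifold, of dimension $3$ if $n=1$ and $n+3$ if $n\ge2$.

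\begin{lemma}\label{att}
For large $b$, $\Lambda$ is a sectional-hyperbolic attractor with $\dim E^{cu}=n+1$.
\end{lemma}
\begin{proof}
\emph{Transitivity.} A ball of radius $r\le c/(3b)$ in $\T^n$ contains a closed ball of radius $r/3$ on which $g$ is defined. So its image contains a ball of radius $rb/(3C)\ge2r$. Hence every open set has an iterate containing a ball whose radius does not depend on $b$. This ball contains ordinary cells of both parities. The next iterate contains $I\setminus\bigcup_i(H_i^+\cap H_i^-)$, which is dense.

Since $g$ is onto, $\Lambda$ has a point above every point of $\T^n\times\{0\}$. Every non-empty open subset of $\Lambda$ contains a forward image of the part of $\Lambda$ lying above some open subset of $\T^n\times\{0\}$. Near a point whose past crosses this section infinitely often, this follows from the contraction of the fibers. Any other point lies in the unstable manifold of a saddle, and there we use orbits that stay near the saddle for a long time. Transitivity follows.

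\emph{Hyperbolicity.} The fiber direction $E^{ss}$ is invariant. We compute the Lyapunov exponents of an ergodic measure on $E^{ss}$ and on the quotient bundle. At a saddle they are $-3$ on $E^{ss}$, and $-1,2,\dots,2$ on the quotient. A regular measure has a finite mean return time to the section. Its exponents are negative on $E^{ss}$. On the quotient one exponent is $0$ and $n$ are positive, because $\|Dg^{-1}\|\le C/b<1$.

So for every ergodic measure, $E^{ss}$ is contracted and dominated by the quotient, and the quotient expands all areas. By the semi-uniform subadditive ergodic theorem \cite{Sch}, these estimates are uniform. Domination then provides an invariant complement $E^{cu}$.
\end{proof}

\subsection{The potential}
Choose a smooth function $V(x,t)$ with $-1\le V\le0$ as follows. It vanishes near $t=0$ and $t=1$, and above the ball $(j+B_i)/b$ of each cell of $\CD_i$. For $t\in[\frac14,\frac34]$ it equals $-1$ above the ordinary cells and above the other balls of the special cells.

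Call a regular ergodic measure \emph{special} if its typical orbits cross the section only in special cells. A cell of $\CD_i$ cannot be followed by a cell of $\CD_k$ with $k\ne i$, because of the hole $H_k^0$. Since $h_Q(L_i)\subset L_i$, we obtain:
\begin{equation}\label{near}
\text{if $x,gx,\dots,g^{\ell-1}x$ are in special cells, then }
d\Big(x,\bigcup_iL_i\Big)\le C2^{-\ell}.
\end{equation}
In particular, the orbits of a special measure cross the section in one segment $L_i$, and $V$ vanishes along them.

\begin{lemma}\label{cost}
There is $C_1$ such that every regular ergodic measure $\nu$ that is not special satisfies $\int|V|\,d\nu>0$ and $h_\nu(f_1)\le C_1\int|V|\,d\nu$.
\end{lemma}
\begin{proof}
Cut a typical orbit into pieces, each made of a crossing that starts in an ordinary cell, followed by $\ell\ge0$ crossings that start in special cells. The first crossing spends a time at least $\frac12$ in $\{V=-1\}$. Its holes contain all the $L_i$. So by \eqref{near} it ends within $O(2^{-\ell})$ of a hole, and it spends a time at least $\ell\log2-O(1)$ in $\{V=-1\}$. Hence the frequency of crossings is $O(\int|V|\,d\nu)$.

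The maps $h_Q$ and the fiber maps are contractions, so an orbit is determined by its sequence of cells. The entropy per crossing is therefore at most $n\log b$. Abramov's formula concludes.
\end{proof}

\subsection{Proof of items (1) and (2)}
Let $n=1$ and $\beta>C_1$. The special measures are carried by $m$ periodic orbits, and their free energy for $\beta V$ is $0$. The singularities have free energy $-\beta$. By Lemma \ref{cost}, all other ergodic measures have negative free energy. This proves (1).

Let $n=k-1\ge2$, and replace $X$ by $X/(1+\beta|V|)$. The fiber direction remains invariant, the return map is unchanged, and $V$ is constant near the saddles. So Lemma \ref{att} still holds. For each $i$, the orbits that cross only the cells of $\CD_i$ form the suspension, with roof $1$, of the full shift on two symbols. This set has a unique measure of entropy $\log2$, and its other measures have less. By Abramov's formula, a non-special regular ergodic measure now has entropy
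$$\frac{h_\nu(f_1)}{1+\beta\int|V|\,d\nu}\le\frac{C_1}\beta ,$$
where $\nu$ is the corresponding measure for $X$. For large $\beta$ this is less than $\log2$, which proves (2).

\subsection{Proof of item (3)}
Let $n=k-1$, $m=1$ and $p_1=0$. Identify the axis with $\R$, write $L_1=[-l,l]$, and let $B_1$ have radius $3l$. Take as special cells the cell $Q_1$ containing $l/2$ and its mirror image $Q_0$.

For $\alpha\in[l/4,3l/4]$, add over $Q_0$ a plug whose hole is the round ball with diameter $[\alpha,2l]$. Add its mirror image over $Q_1$. We choose these plugs symmetric about the axis and smooth in $\alpha$. Then $b$ can be chosen independently of $\alpha$. The map $g$ is still onto, and the branches $h_0,h_1$ of $Q_0,Q_1$ still map $L_1$ into itself. So Lemmas \ref{att} and \ref{cost} remain valid. On $L_1$, the map $h_0$ is increasing on $[-l,\alpha]$ and constant on $[\alpha,l]$, and $h_1(x)=-h_0(-x)$.

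For $\mathbf s\in\{0,1\}^{\mathbb N}$ put $x(\mathbf s)=\lim_j h_{s_1}\cdots h_{s_j}(0)$. This is non-decreasing for the lexicographic order and continuous in $\alpha$. It changes sign when $\mathbf s$ is replaced by its complement $\bar{\mathbf s}$. Let $\mathbf t=11010011\dots$ be the Thue--Morse sequence without its initial $0$. Since $x(\mathbf t)\in Q_1$, the intermediate value theorem lets us choose $\alpha$ with $x(\mathbf t)=\alpha$. Consider
$$\CU=\{\mathbf s:\ \theta^j\mathbf s<\mathbf t\text{ whenever }s_j=0,\quad\theta^j\mathbf s>\bar{\mathbf t}\text{ whenever }s_j=1\}.$$
This is the set of unique expansions in the Komornik--Loreti base. It contains $\mathbf t$ and $\bar{\mathbf t}$ \cite{KL}. It has zero entropy, and it contains periodic sequences of period $2^j$ for every $j$ \cite{GS,ACS}.

We claim that $\CU$ is the set of itineraries of the $g$-orbits that stay in $Q_0\cup Q_1$. Along such an orbit, a point of $Q_0$ is sent to the left of $\alpha$, and a point of $Q_1$ to the right of $-\alpha$. By monotonicity its itinerary is in $\CU$.

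Conversely, let $\mathbf s\in\CU$. Monotonicity gives $x(\theta^j\mathbf s)\le\alpha$ when $s_j=0$, and $x(\theta^j\mathbf s)\ge-\alpha$ when $s_j=1$. The branches are injective on these ranges, so $x(\cdot)$ is injective on $\CU$. Hence the inequalities are strict. So $g$ is defined along the orbit of $x(\mathbf s)$, and this orbit has itinerary $\mathbf s$.

Therefore all special measures have zero entropy, and infinitely many of them are periodic. For $\beta>C_1$, Lemma \ref{cost} gives $\CP(\beta V)=0$, so all of them are equilibrium states for $\beta V$. This ends the proof of Theorem \ref{D}.

\end{document}
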